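# Quasi-invariance of Gaussian measures for the fractional cubic NLS on the circle, down to the finite-mass threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the defocusing cubic fractional NLS on the circle with $\frac12<\alpha<1$, we prove almost sure global existence and quasi-invariance of the Gaussian measure $\mu_s$ for every $s>\frac12$. This is the whole range in which the data have finite mass. The best previous range was $s>\frac32-\alpha$, together with the Gibbs exponent $s=\alpha$. In the focusing case the same holds for $\alpha\ge\frac23$, and quasi-invariance holds as long as the solution exists for $\frac12<\alpha<\frac23$. We also treat $\frac14<\alpha\le\frac12$ with $s>2$, which includes the half-wave equation.

## 1. Introduction

We study
$$i\partial_tu=(-\partial_x^2)^\alpha u+\kappa\,\mathcal N(u),\qquad \mathcal N(u)=|u|^2u,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1}$$
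with $\kappa\in\mathbb R\setminus\{0\}$. The equation is defocusing if $\kappa>0$. Let $\mu_s$ be the law of $\sum_n\langle n\rangle^{-s}g_ne^{inx}$, where the $g_n$ are independent standard complex Gaussians with $\mathbb E|g_n|^2=1$. The conventions of [FT] are recovered by conjugating $u$ and multiplying it by a constant.

### Previous results

- Forlano and Trenberth [FT] proved quasi-invariance of $\mu_s$ for $s>\max(\frac23,\frac{11}6-\alpha)$ when $\alpha\ge1$. For $\frac12<\alpha<1$ they proved it for $s>\frac{10\alpha+7}{12}$, and locally in time for $s>\min(1,\frac{11}6-\alpha)$.
- Forlano and Seong [FS] obtained all $s>\frac12$ when $\alpha\ge1$. For $\frac12<\alpha<1$ they obtained $s>\frac32-\alpha$ locally in time, and posed further improvement as an open problem.
- For $\frac12<\alpha<1$, Megretski and Skouloudis [MS] proved that the defocusing equation is globally well-posed in $H^\sigma$ for $\sigma\ge\frac{1-\alpha}2$, and that its solution map is not $C^3$ below this exponent. This makes the result of [FS] global in the defocusing case. The deterministic theory applies to $\mu_s$ only when $s>1-\frac\alpha2$.
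- For $s=\alpha>\frac12$, quasi-invariance follows from invariance of the Gibbs measure [D, ST1, ST2, LW].
- For $s\le\frac12$ one has $\mu_s(L^2)=0$, and (1) must be renormalised. See [FTo] for the renormalised equation with $\alpha>1$.

### New results

A *solution* on a compact interval $J$ is a function in $C(J;L^2)\cap L^4(J;L^\infty)$ satisfying Duhamel's formula. Solutions are unique by Gronwall's inequality and
$$\|\mathcal N(u)-\mathcal N(v)\|_2\lesssim(\|u\|_\infty^2+\|v\|_\infty^2)\|u-v\|_2.\tag{2}$$
Let $\mathcal D_t\subset L^2$ be the set of data whose solution exists between times $0$ and $t$. The flow $\Phi_t:\mathcal D_t\to\mathcal D_{-t}$ is a bijection with inverse $\Phi_{-t}$. By (2), the data with $\|u\|_{L^4L^\infty}\le\rho$ form a closed set on which $\Phi_t$ is Lipschitz. So $\mathcal D_t$ and $\Phi_t$ are Borel. We write $\mathcal C^\sigma=B^\sigma_{\infty,\infty}(\mathbb T)$.

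**Theorem 1.** *Let $\frac12<\alpha<1$ and $s>\frac12$.*

*(a) For either sign of $\kappa$, $\mu_s(\mathcal D_t)\to1$ as $t\to0$. For every $t\in\mathbb R$, the measures $(\Phi_t)_*(\mu_s|_{\mathcal D_t})$ and $\mu_s|_{\mathcal D_{-t}}$ are mutually absolutely continuous.*

*(b) Suppose that $\kappa>0$ or $\alpha\ge\frac23$. Then $\mu_s$-almost every datum has a global solution, which lies in $C(\mathbb R;\mathcal C^\sigma)$ for all $\sigma<s-\frac12$. Hence $\mu_s$ is quasi-invariant under every $\Phi_t$.*

Together with [FS, Theorem 1.1], this settles the defocusing problem of [FT]: **$\mu_s$ is quasi-invariant for all $\alpha>\frac12$ and all $s>\frac12$.** The range includes data below the deterministic well-posedness threshold. The solutions in (b) lie locally in Bourgain's space $X^{\sigma,1}$, so they agree with the deterministic ones where that theory applies. We do not prove global existence in the focusing case with $\alpha<\frac23$.

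**Theorem 2.** *The conclusion of Theorem 1(a) also holds for $\frac14<\alpha\le\frac12$ and $s>2$.*

The defocusing half-wave equation ($\alpha=\frac12$) is globally well-posed in $H^\sigma$ for $\sigma>\frac12$ [GG]. It therefore leaves $\mu_s$ quasi-invariant for $s>2$, contrary to the expectation stated in [FT, §1.3] and [FS, §1.1]. We do not claim that $s>2$ is optimal. See [CT] for the Szegő equation, and [C] for singularity results when the dispersion is weak relative to the dimension.

### Method

We use the modified energy of [FT] and the change of variables of Tzvetkov [Tz]. The proof of Theorem 1 has three further steps.

1. Wiener's lemma lets us estimate the modified energy with $L^\infty$ norms in place of $\ell^1$ norms of Fourier coefficients.
2. We stop the Galerkin flow when its log-density reaches a level $K$. Until then the solution obeys Gaussian $L^\infty$ bounds. This is a variant of Bourgain's argument [B], which was adapted to quasi-invariant measures in [FTo].
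3. A space-time estimate shows that the log-density is in fact $o(K)$, so the flow is not stopped. Here we adapt to the circle the frequency-localised interaction Morawetz method, with translated copies of the solution, of Ifrim and Tataru [IT1, IT2].

## 2. Multipliers

The measure on $\mathbb T$ is normalised. Put $a=2\alpha$, $D=-i\partial_x$ and $u^y=u(\cdot+y)$. Until Section 7 we assume $1<a<2$.

Fix a smooth even $\varphi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $p(\xi)=\varphi(\xi)-\varphi(2\xi)$ and $S_\rho=\varphi(D/\rho)$ for $\rho>0$. The letters $\lambda,\nu$ denote dyadic numbers $\ge1$. Set $P_1=S_1$ and $P_\lambda=p(D/\lambda)$ for $\lambda\ge2$.

For $n=4,6$ let $\Gamma_n=\{\xi\in\mathbb R^n:\xi_1-\xi_2+\dots-\xi_n=0\}$, with diagonal $\Delta=\{\xi_1=\dots=\xi_n\}$. Define
$$\Lambda_\lambda(m;f_1,\dots,f_n)=\sum_{\xi\in\Gamma_n\cap\mathbb Z^n}m(\xi/\lambda)\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\cdots\overline{\hat f_n(\xi_n)}.$$
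We write $\Lambda_\lambda(m;f)$ when all inputs equal $f$.

On a finite-dimensional real vector space, let $\mathcal A$ be the algebra of Fourier transforms of finite measures, normed by total variation. We use three standard facts.

**(A1)** Composition with a linear map does not increase the norm. Multiplying the symbol of a multilinear expression by $m\in\mathcal A$ amounts to integrating the expression over translates $f_j^{y_j}$ of its inputs, against a measure of total variation at most $\|m\|_{\mathcal A}$.

**(A2)** Smooth functions are locally in $\mathcal A$. If $m$ is locally in $\mathcal A$ and does not vanish, then $1/m$ is locally in $\mathcal A$ (Wiener's lemma). A compactly supported function that is locally in $\mathcal A$ is the Fourier transform of an $L^1$ function, so its mollifications converge to it in $\mathcal A$.

**(A3)** Let $H$ be smooth on $\mathbb R^d\setminus\{0\}$ and homogeneous of degree $0$, with $H(0)=0$. On lattice points of size $O(\lambda)$, $H$ agrees with an element of $\mathcal A$ of norm $O(\log2\lambda)$. This follows by decomposing $H$ dyadically.

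On $\Gamma_4$ put $k=\xi_1-\xi_2$, $h=\xi_1-\xi_4$ and $\Omega_\gamma=|\xi_1|^\gamma-|\xi_2|^\gamma+|\xi_3|^\gamma-|\xi_4|^\gamma$.

**Lemma 1.** *Let $\gamma>1$. On $\Gamma_4\setminus\{0\}$ we have $\Omega_\gamma=hk\,d_\gamma$, where $d_\gamma$ is positive, homogeneous of degree $\gamma-2$, locally in $\mathcal A$, and smooth near $\Delta\setminus\{0\}$. It is invariant under $\xi_1\leftrightarrow\xi_3$, under $\xi_2\leftrightarrow\xi_4$, and under $(\xi_1,\xi_3)\leftrightarrow(\xi_2,\xi_4)$.*

*Proof.* With $f=|\cdot|^\gamma$, take
$$d_\gamma(\xi)=\int_0^1\!\!\int_0^1f''(\xi_3+tk+t'h)\,dt\,dt'.$$
The identity, positivity, homogeneity and smoothness near $\Delta\setminus\{0\}$ follow from this formula. The function $f'$ is locally in $\mathcal A(\mathbb R)$, because $\varphi f'=\sum_{j\ge0}2^{-j(\gamma-1)}(pf')(2^j\cdot)$. Where $k\ne0$,
$$d_\gamma=\frac1k\int_0^1\big(f'(\xi_4+t'h)-f'(\xi_3+t'h)\big)\,dt',$$
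which is locally in $\mathcal A$ by (A1). The region $h\ne0$ is treated in the same way. The symmetries hold for $\Omega_\gamma/(hk)$ and extend by continuity. ∎

## 3. The modified energy and the stopping time

Let $w(n)=1+|n|^{2s}$ and $E(u)=\sum w(n)|\hat u(n)|^2$. Let $\mu$ be the law of $\sum w(n)^{-1/2}g_ne^{inx}$. Since $\langle n\rangle^{2s}/w(n)-1\in\ell^2$, Kakutani's theorem shows that $\mu$ and $\mu_s$ are equivalent. We work with $\mu$.

Let $\Pi_N$ be the projection onto frequencies $|n|\le N$, and let $u_N$ solve
$$i\partial_tu=|D|^au+\kappa\Pi_N\mathcal N(u),\qquad u(0)=\Pi_Nu_0.\tag{3}$$
This Hamiltonian ODE on $\Pi_NL^2$ conserves mass, energy and Lebesgue measure. In particular its solutions are global.

Put $r(\xi)=\frac\kappa2\,p(|\xi|)\,d_{2s}(\xi)/d_a(\xi)$. By Lemma 1 and (A2), $r$ belongs to $\mathcal A(\Gamma_4)$ and is smooth near $\Delta$. Define the real quantities
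$$R_\lambda(u)=\Lambda_\lambda(r;u),\qquad Q_\lambda(u)=dR_\lambda(u)[-i\kappa\Pi_N\mathcal N(u)],$$
and set $R=\sum\lambda^{2s-a}R_\lambda$ and $Q=\sum\lambda^{2s-a}Q_\lambda$.

Along (3), symmetrisation gives $\frac d{dt}E=\frac{i\kappa}2\Lambda_1(\Omega_{2s};u)$. At nonzero lattice points the symbol of $R$ is $\frac\kappa2d_{2s}/d_a$, and differentiating along the linear flow multiplies it by $-i\Omega_a$. Hence
$$\frac d{dt}(E+R)=Q.\tag{4}$$

**Lemma 2.** *For $u\in\Pi_NL^2$ let $e_\lambda=\sum_{|n|\ge\lambda/1000}|\hat u(n)|^2$. Uniformly in $N$,*
$$|R_\lambda(u)|\lesssim e_\lambda\|S_{2\lambda}u\|_\infty^2,\qquad|Q_\lambda(u)|\lesssim e_\lambda\|u\|_\infty^4.$$

*Proof.* Both quantities vanish unless $\lambda\le4N$. In $R_\lambda$ we may replace $u$ by $S_{2\lambda}u$. Split each of the four inputs $f$ into a low part $S_{\lambda/100}f$ and a high part. Terms with at least three low inputs vanish. In the others, use (A1), placing two high inputs in $L^2$ and the remaining two inputs in $L^\infty$.

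If the input $\Pi_N\mathcal N(u)$ is low, use $S_{\lambda/100}\Pi_N=S_{\lambda/100}$. If it is high, place it in $L^2$. Its norm is then at most $\|\mathcal N(u)-\mathcal N(S_{\lambda/1000}u)\|_2\lesssim\|u\|_\infty^2e_\lambda^{1/2}$. ∎

Let $K$ be large and define
$$\tau_N=\inf\{t\ge0:E(u_N(t))-E(u_N(0))\ge K\}.$$
The law of $\Pi_Nu_0$ has density proportional to $e^{-E}$. For $t\le\tau_N$ we have $e^{-E(u_N(0))}\le e^Ke^{-E(u_N(t))}$. Liouville's theorem therefore gives, for every $t\ge0$ and every Borel set $O$,
$$\mu\big(t\le\tau_N,\ u_N(t)\in O\big)\le e^K\mu(\Pi_Nu_0\in O).\tag{5}$$

Set
$$[f]_\lambda=\frac{\lambda^s\|P_\lambda f\|_2}{(K+\lambda)^{1/2}}+\frac{\lambda^{s-1/2}\|P_\lambda f\|_\infty}{(K+\log\lambda)^{1/2}},\qquad\|f\|_{(K)}=\sup_\lambda\,[f]_\lambda.$$
Then $\|f\|_{\mathcal C^\sigma}\lesssim K^{1/2}\|f\|_{(K)}$ for every $\sigma<s-\frac12$.

**Lemma 3.** *There is $C_0=C_0(s)$ such that, for all large $K$, all $N$ and all $T>0$, the event*
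$$\mathcal G_N=\{\|u_N(t)\|_{(K)}\le C_0\text{ for }0\le t\le T\wedge\tau_N\}$$
*satisfies $\mu(\mathcal G_N^c)\le C(1+T)e^{-K}$.*

*Proof.* For $C_0$ large,
$$\mu\big([\Pi_Nu_0]_\lambda>C_0/2\big)\lesssim e^{-3K}\lambda^{-s-3}.$$
For the $L^2$ part, use Markov's inequality and $\mathbb Ee^{|g_n|^2/2}=2$. For the $L^\infty$ part, $P_\lambda\Pi_Nu_0(x)$ is Gaussian with variance $O(\lambda^{1-2s})$. By Bernstein's inequality, its sup norm is at most twice its maximum over $O(\lambda)$ equally spaced points.

Apply (5) at the times $t\in e^{-K}\lambda^{-s-2}\mathbb Z\cap[0,T]$, and sum over $t$ and $\lambda$. Outside an event of probability $C(1+T)e^{-K}$, we get $[u_N(t)]_\lambda\le C_0/2$ for every $\lambda$ and every such $t\le\tau_N$.

As long as $\|u_N\|_{(K)}\le C_0$, we have $\|u_N\|_\infty\lesssim K^{1/2}$, and so
$$[\partial_tu_N]_\lambda\lesssim\lambda^s\|P_\lambda\partial_tu_N\|_2\lesssim K^{3/2}\lambda^{s+2}.$$
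Comparison with the preceding grid time improves the bound to $C_0/2+CK^{3/2}e^{-K}<C_0$. A continuity argument completes the proof. ∎

### Consequences of the stopped bounds

Fix $\theta$ with $\max(0,2s-a)<\theta<2s-1$. If $s<a$, we also require $\theta<a$. Put
$$L=K^{1/(2s)},\qquad c_\lambda=\min\{1,(L/\lambda)^\theta\}.$$
Consider a solution $u$ of (3) on $J=[0,T']\subset[0,T]$ such that
$$\|u(t)\|_2\le M,\qquad\|u(t)\|_{(K)}\le C_0\qquad(t\in J).\tag{H}$$
Implicit constants may now depend on $M$ and on an upper bound for $T$, but not on $K$, $N$ or $\lambda$.

Use the mass bound at frequencies below $L$ and the second bound in (H) above $L$. This gives
$$\|u\|_\infty^2\lesssim L,\quad\|S_\lambda u\|_\infty^2\lesssim\lambda\wedge L,\quad e_\lambda+\|P_\lambda u\|_2^2\lesssim\min\{1,(L/\lambda)^{2s-1}\}\le c_\lambda.\tag{6}$$
Since $2s-a+1>0$ and $\theta>2s-a$,
$$\sum_\lambda\lambda^{2s-a}(\lambda\wedge L)c_\lambda\lesssim KL^{1-a}.\tag{7}$$
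Lemma 2 now gives $|R(u)|\lesssim KL^{1-a}=o(K)$. We also have
$$|Q(u)|\lesssim\|u\|_\infty^4\|u\|_{H^{\theta/2}}^2,\qquad\|u\|_{H^{\theta/2}}^2\lesssim L^\theta=o(K).\tag{8}$$
By (4), we obtain the following criterion for large $K$:
$$u_0\in\mathcal G_N,\quad\|u_0\|_2\le M,\quad\int_0^{T\wedge\tau_N}|Q(u_N)|\,dt\le\frac K2\quad\Longrightarrow\quad\tau_N>T.\tag{9}$$

The main deterministic estimate is the following. It is proved in Sections 5 and 6.

**Proposition 4.** *Let $\frac12<s<a$, and suppose that $\kappa>0$ or $a\ge\frac43$. If $K\ge K_0(M,T)$ and $N\ge N_0(K)$, then (H) implies*
$$\int_J|Q(u)|\,dt\lesssim KL^{(1-a)/2}\log L.$$

## 4. Proof of Theorem 1

The symmetry $u(t)\mapsto\overline{u(-t)}$ preserves (1), and conjugation preserves $\mu$. So we only consider positive times.

**Existence.** Let $A_N=\mathcal G_N\cap\{\tau_N>T\}$, and suppose that $u_0\in A_N$ for infinitely many $N$. Along these $N$, the functions $u_N$ are bounded in $C([0,T];\mathcal C^\sigma)$ for every $\sigma<s-\frac12$, and $\partial_tu_N$ is bounded in $H^{-a}$. By Arzelà–Ascoli, a subsequence converges in all the spaces $C([0,T];\mathcal C^\sigma)$ to a solution of (1). Such a solution therefore exists with probability at least $\limsup_N\mu(A_N)$.

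We verify the integral condition in (9), for large $K$ and then large $N$, in three cases.

- If $T=L^{-2}$, it follows from (6) and (8).
- If $T$ is arbitrary, $s<a$, and the hypothesis of (b) holds, it follows from Proposition 4.
- If $T$ is arbitrary and $s\ge a$, then $s>\alpha+\frac12$, so $u_0\in H^\alpha$ almost surely. Restrict to $\|u_0\|_{H^\alpha}\le M$. Conservation of mass and energy, with $\|u\|_4^4\lesssim\|u\|_{H^\alpha}^{1/\alpha}\|u\|_2^{4-1/\alpha}$, gives $\|u_N\|_\infty\lesssim\|u_N\|_{H^\alpha}\lesssim1$. The condition then follows from (8).

In each case $\limsup_N\mu(A_N)\ge1-o_{M\to\infty}(1)-C(1+T)e^{-K}$. Let $K\to\infty$ and then $M\to\infty$. This proves the existence claims in (a) and (b).

**Absolute continuity.** Fix $T,\rho>0$. Let $\mathcal D_{T,\rho}$ be the set of $u_0\in\mathcal D_T$ with $\|u_0\|_{H^{\theta/2}}\le\rho$ and $\|u\|_{L^4([0,T];L^\infty)}\le\rho$. As $\rho\to\infty$, these sets exhaust $\mathcal D_T$ up to a null set.

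Let $u_0\in\mathcal D_{T,\rho}\cap\mathcal G_N$ and $J=[0,T\wedge\tau_N]$. By (2) and Gronwall's inequality,
$$\sup_J\|u_N-u\|_2\le\delta_N:=C_{K,T,\rho}\Big(\|(1-\Pi_N)u_0\|_2+\int_0^T\|(1-\Pi_N)\mathcal N(u)\|_2\,dt\Big),$$
and $\delta_N\to0$. For every $\lambda$, on $J$,
$$\|u_N\|_\infty\lesssim\|u\|_\infty+\lambda^{1/2}\delta_N+K^{1/2}\lambda^{-\theta/2}.$$
Hence $\|u_N\|_{L^4(J;L^\infty)}\le C\rho+1$ once $N$ is large, depending on $u_0$ and $K$.

The product estimate $\|\mathcal N(f)\|_{H^{\theta/2}}\lesssim\|f\|_\infty^2\|f\|_{H^{\theta/2}}$ and Gronwall's inequality now bound $\|u_N\|_{H^{\theta/2}}$ on $J$ by a constant $C_{\rho,T}$. By (8), $\int_J|Q(u_N)|\,dt\le C'_{\rho,T}$. For $K$ large in terms of $\rho$ and $T$, (9) gives $\tau_N>T$.

Let $O\subset L^2$ be open and $u_0\in\mathcal D_{T,\rho}\cap\Phi_T^{-1}O$. We have shown that for all large $N$, either $u_0\notin\mathcal G_N$, or $T\le\tau_N$ and $u_N(T)\in O$. Fatou's lemma, Lemma 3 and (5) give
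$$\mu(\mathcal D_{T,\rho}\cap\Phi_T^{-1}O)\le C(1+T)e^{-K}+e^K\mu(\overline O).$$
Given a closed $\mu$-null set $A$, apply this to its $\delta$-neighbourhood. Let $\delta\to0$, then $K\to\infty$, then $\rho\to\infty$. We get $\mu(\Phi_T^{-1}A)=0$. Inner regularity gives $(\Phi_T)_*(\mu|_{\mathcal D_T})\ll\mu$. The same statement for the inverse map $\Phi_{-T}$ gives mutual absolute continuity. ∎

## 5. Reduction of Proposition 4 to a bilinear estimate

Assume the hypotheses of Proposition 4, so that $\theta<a<2$. Let $L_1=L^{C_1}$, where $C_1>1$ is fixed so large that
$$L\,(L/L_1)^{2s-1-\theta}\le1,\qquad L^{2+\theta}L_1^{2s-a-\theta}\le1.\tag{10}$$
Take $N\ge4L_1$. For $\lambda\le L_1$, the projection $\Pi_N$ is then the identity at frequencies $|n|\le4\lambda$.

With norms taken over $J\times\mathbb T$, define
$$b_\lambda(y)=\big\|\lambda^{-1}\partial_x(P_\lambda u\,\overline{S_{2\lambda}u^y})\big\|_{L^2}^2,\qquad b_\lambda=\sup_yb_\lambda(y),\qquad z_\lambda=\lambda^{-a}\|P_\lambda u\|_{L^6}^6,$$
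$$B_\lambda=\sup_y\big\|\lambda^{-1}\partial_x(S_\lambda u\,\overline{S_\lambda u^y})\big\|_{L^2}^2,\qquad Z_\lambda=\lambda^{-a}\|S_\lambda u\|_{L^6}^6.$$
Put $X=1+\sup_\lambda(b_\lambda+z_\lambda)/c_\lambda$. This is finite because $u=\Pi_Nu$.

Telescoping and (A1) give
$$B_\lambda^{1/2}\lesssim\sum_{\nu\le\lambda}\frac\nu\lambda\,b_\nu^{1/2},\qquad Z_\lambda^{1/6}\le\sum_{\nu\le\lambda}\Big(\frac\nu\lambda\Big)^{a/6}z_\nu^{1/6}.$$
Since $c_\nu\le(\lambda/\nu)^\theta c_\lambda$ for $\nu\le\lambda$, we obtain
$$B_\lambda+Z_\lambda\lesssim Xc_\lambda,\qquad\sum_{\nu\ge\lambda}B_\nu\lesssim Xc_\lambda\log L.\tag{11}$$

For a given $\lambda\le L_1$, write $U=S_{2^{10}\lambda}u$. Also put
$$\pi_1(\eta)=(\eta_1-\eta_2)(\eta_3-\eta_4),\qquad\pi_2(\eta)=(\eta_1-\eta_4)(\eta_3-\eta_2).$$
The next lemma lets us replace $\mathcal N(u)$ by $\mathcal N(U)$.

**Lemma 5.** *We have*
$$\sup_y\big\|S_{4\lambda}\big(\mathcal N(u)-\mathcal N(U)\big)\cdot\overline{S_{4\lambda}u^y}\big\|_{L^1(J\times\mathbb T)}\lesssim Xc_\lambda\log L.$$

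*Proof.* Write $\mathcal N(u)-\mathcal N(U)=\sum_{\nu\ge2^{10}\lambda}\big(\mathcal N(S_{2\nu}u)-\mathcal N(S_\nu u)\big)$. The $\nu$-th contribution is a quadrilinear expression in $S_{4\nu}u$. Its symbol has norm $O(1)$ in $\mathcal A(\mathbb R^4)$ and is supported where
$$|\eta_4|\le\nu/128,\qquad|\eta_1-\eta_2+\eta_3|\le\nu/128,\qquad\nu\le\max_{i\le3}|\eta_i|\le4\nu.$$
On this set $\max(|\eta_1|,|\eta_3|)\ge\nu/3$, and hence $|\pi_1|+|\pi_2|\ge\nu^2/16$. So there are fixed $\chi_1,\chi_2\in C_c^\infty(\mathbb R^4)$ with $(\pi_1\chi_1+\pi_2\chi_2)(\eta/\nu)=1$ on the support.

Each symbol $\pi_i(\eta/\nu)$ produces a product of two factors of the form $\nu^{-1}\partial_x(S_{4\nu}u^{y'}\,\overline{S_{4\nu}u^{y''}})$. By (A1) and Cauchy–Schwarz, the contribution is $O(B_{4\nu})$. Sum using (11). ∎

On $\Gamma_6$, call $\eta_i-\eta_j$ a *difference* if $i$ and $j$ have opposite parity. Let $\ell,\ell'$ be differences with disjoint indices, and let $U_1,\dots,U_6$ be translates of $U$. Then (A1), (6) and (11) give
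$$\int_J|\Lambda_\lambda(\ell m;U_1,\dots,U_6)|\,dt\lesssim\|m\|_{\mathcal A}\,\lambda^{(a+1)/2}Xc_\lambda,\tag{12}$$
$$\int_J|\Lambda_\lambda(\ell\ell'm;U_1,\dots,U_6)|\,dt\lesssim\|m\|_{\mathcal A}\,(\lambda\wedge L)Xc_\lambda.\tag{13}$$
For (12), place the differentiated pair in $L^2_{t,x}$, three inputs in $L^6_{t,x}$ and one in $L^\infty$. For (13), place both pairs in $L^2_{t,x}$ and two inputs in $L^\infty$.

Since $U$ has frequencies $O(\lambda)$, symbols may be cut off to a fixed ball. The differences $\ell_i=\eta_i-\eta_{i+1}$, $1\le i\le4$, are coordinates on $\Gamma_6/\Delta$.

**Lemma 6.** $\displaystyle\int_J|Q(u)|\,dt\lesssim KL^{1-a}X\log L$.

*Proof.* By Lemma 2, (6) and (10), the terms with $\lambda>L_1$ contribute $O(1)$. By (7), it suffices to show
$$\int_J|Q_\lambda|\,dt\lesssim(\lambda\wedge L)Xc_\lambda\log L\qquad(\lambda\le L_1).$$
By Lemma 5 and (A1), replacing $\mathcal N(u)$ by $\mathcal N(U)$ causes an error of this size. What remains is $-2i\kappa\Lambda_\lambda(\tilde r;U)$. Here $\tilde r$ is the average of
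$$r(\eta_1-\eta_2+\eta_3,\eta_4,\eta_5,\eta_6)-r(\eta_1,\eta_2-\eta_3+\eta_4,\eta_5,\eta_6)$$
over permutations of the odd variables and of the even variables.

The symbol $\tilde r$ lies in $\mathcal A$, is smooth near $\Delta$, and vanishes on $\Delta$. Its differential at a point of $\Delta$ is invariant under these permutations. The permutation average of any vector in $\Gamma_6$ lies in $\Delta$, so this differential is zero. Therefore
$$\tilde r=\sum_{i,j}\ell_i\ell_jm_{ij},\qquad m_{ij}\text{ locally in }\mathcal A.$$
To see this, use Taylor's formula near $\Delta$, division by $\sum\ell_i^2$ elsewhere, and a partition of unity.

Let $\pi$ range over products of two differences with disjoint indices, and put $\Theta=\sum\pi^2$. This polynomial vanishes only on $\Delta$. Indeed, off $\Delta$ some difference is nonzero. Complete its pair of indices to a matching of odd with even indices. The three odd-minus-even differences sum to zero, so at least two are nonzero.

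Thus $\ell_i\ell_j=\sum_\pi\pi\cdot(\ell_i\ell_j\pi/\Theta)$, and (A3) applies to the factors in parentheses. Estimate (13) completes the proof. ∎

## 6. The interaction Morawetz estimate

Put $\varepsilon=(a-1)/2$. Proposition 4 follows from Lemma 6 and the next lemma.

**Lemma 7.** *For large $K$, $X\lesssim L^\varepsilon$.*

*Proof.* By Hölder's and Bernstein's inequalities,
$$b_\lambda+z_\lambda\lesssim(\lambda\wedge L)\sup_J\|P_\lambda u\|_2^2.$$
By (6) and (10), this is $O(L^\varepsilon c_\lambda)$ when $\lambda\le L^\varepsilon$ or $\lambda>L_1$. So fix $L^\varepsilon<\lambda\le L_1$ and $y\in\mathbb T$. Put $v=u^y$, $V=U^y$ and
$$\mathcal E=c_\lambda\big(1+\lambda^{-\varepsilon}X\log L\big).$$

**Step 1: the functional.** On $\Gamma_4$ let $\chi=p(\xi_1)p(\xi_2)\varphi(\xi_3/2)\varphi(\xi_4/2)$. Choose a real $\zeta\in C_c^\infty(\Gamma_4\setminus\{0\})$ equal to $1$ on $\operatorname{supp}\chi$. Let $q$ be a real mollification of $\zeta/d_a$, and put $m_0=(q-\zeta/d_a)\,\zeta d_a$. By (A2), we can arrange that
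$$q\in C_c^\infty(\Gamma_4),\qquad\|m_0\|_{\mathcal A}\le\tfrac12,\qquad qd_a=1+m_0\ \text{ on }\operatorname{supp}\chi.$$
In particular $q>0$ on $\operatorname{supp}\chi$. With the smooth symbol $G=h\chi q$, define
$$I(t)=\lambda^{1-a}\sum_{\xi\in\Gamma_4\cap\mathbb Z^4,\ k\ne0}\frac ik\,G(\xi/\lambda)\,\hat u(\xi_1)\overline{\hat u(\xi_2)}\hat v(\xi_3)\overline{\hat v(\xi_4)}.$$
The function $\sum_{k\ne0}e^{ikx}/k$ is bounded, so
$$\Big|\sum_{k\ne0}k^{-1}\hat f_1(k)\hat f_2(-k)\Big|\lesssim\|f_1\|_1\|f_2\|_1.\tag{14}$$
With (A1), this gives $|I|\lesssim\|P_\lambda u\|_2^2\lesssim c_\lambda$.

**Step 2: the linear part of $I'$.** Multiplying the symbol by $-i\Omega_a=-ihk\,d_a$ gives
$$\Lambda_\lambda\big(h^2(1+m_0);P_\lambda u,P_\lambda u,S_{2\lambda}v,S_{2\lambda}v\big)$$
with the terms $k=0$ omitted. Those terms sum to $O(\|P_\lambda u\|_2^2\|u\|_2^2)=O(c_\lambda)$.

Since $h=\xi_1-\xi_4=\xi_2-\xi_3$, the symbol $h^2$ contributes exactly $b_\lambda(y)$ after integration over $J$. By (A1) and Cauchy–Schwarz, $h^2m_0$ contributes at most $\frac12b_\lambda$ in absolute value. So the time integral of the linear part has real part at least
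$$b_\lambda(y)-\tfrac12b_\lambda-Cc_\lambda.\tag{15}$$

**Step 3: the nonlinear part of $I'$.** Consider first the terms where the time derivative falls on a factor $u$. By Lemma 5 and (14), replacing $\mathcal N(u)$ by $\mathcal N(U)$ costs $O(\mathcal E)$ after integration over $J$. After symmetrisation we are left with
$$\kappa\lambda^{1-a}\sum_{\eta\in\Gamma_6\cap\mathbb Z^6,\ k\ne0}\frac{F(\eta/\lambda)}k\,\hat U(\eta_1)\overline{\hat U(\eta_2)}\hat U(\eta_3)\overline{\hat U(\eta_4)}\hat V(\eta_5)\overline{\hat V(\eta_6)}.$$
Here $k=\eta_1-\eta_2+\eta_3-\eta_4=\eta_6-\eta_5$, and
$$2F=g(\eta_2)+g(\eta_4)-g(\eta_1-k)-g(\eta_3-k),\qquad g(z)=G(z+k,z,\eta_5,\eta_6).$$

Use the coordinates $(j,l,k,\eta_1,\eta_5)$ on $\Gamma_6$, where $j=\eta_1-\eta_2$ and $l=\eta_1-\eta_4$. The smooth function $F$ vanishes on $\{k=j=0\}$ and on $\{k=l=0\}$. Hence
$$F=kF_1+jlF_2$$
with $F_1,F_2$ smooth. When $j=l=0$ we have $2F=g(\eta_1)-g(\eta_1-k)$. Divide by $k$, let $k\to0$ and use $G=h\chi q$. This gives the diagonal values
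$$F_1(z,\dots,z)=\tfrac12\,p(z)^2q(z,z,z,z).\tag{16}$$

In these coordinates $\pi_1=j(k-j)$ and $\pi_2=l(k-l)$. The polynomial $\Theta_0=k^4+\pi_1^2+\pi_2^2$ vanishes only when $j=l=k=0$. Put $H_0=lk^3/\Theta_0$ and $H_i=jl\pi_i/\Theta_0$ for $i=1,2$. These functions satisfy (A3), and
$$F=kF_1+k\,jH_0F_2+(\pi_1H_1+\pi_2H_2)F_2.$$
We estimate the time-integrated contributions.

- The terms containing $\pi_1$ or $\pi_2$ are handled by (14), with two differentiated pairs in $f_1$ and the two factors $V$ in $f_2$. They contribute $O(\lambda^{1-a}B_{2^{10}\lambda}\log L)=O(\mathcal E)$.
- In the other two terms, the factor $k/\lambda$ cancels $1/k$ and leaves the prefactor $\kappa\lambda^{-a}$. Since $H_0=0$ when $k=0$, estimate (12) bounds the contribution of $jH_0F_2$ by $O(\mathcal E)$.
- In the term $F_1$ we restore the frequencies with $k=0$. By (A1), this costs $\lambda^{-a}\sup_J\|U\|_4^4\|V\|_2^2\lesssim\lambda^{-a}(\lambda\wedge L)\le c_\lambda$.

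It remains to treat $\kappa\lambda^{-a}\Lambda_\lambda(F_1;U,U,U,U,V,V)$. For small $c_*>0$, the function
$$\beta(z)=p(z)\big(\tfrac12q(z,z,z,z)-c_*p(z)^4\big)^{1/2},$$
extended by zero off $\operatorname{supp}p$, is real and smooth. Put
$$F_*=c_*\prod_{i=1}^6p(\eta_i)+\beta(\eta_1)\beta(\eta_2).$$
By (16), $F_1-F_*$ vanishes on $\Delta$. It is therefore a combination of $\ell_1,\dots,\ell_4$ with smooth coefficients, and by (12) it contributes $O(\mathcal E)$. Finally,
$$\Lambda_\lambda(F_*;U,U,U,U,V,V)=c_*\int_{\mathbb T}|P_\lambda u|^4|P_\lambda v|^2+\int_{\mathbb T}|\beta(D/\lambda)U|^2|U|^2|V|^2\ge0.$$

Now let the time derivative fall on a factor $v$. Exchanging $(\xi_1,\xi_2)$ with $(\xi_3,\xi_4)$ changes the sign of both $h$ and $k$. So $I$ has the same form with $u$ and $v$ exchanged, and with $\chi q$ replaced by a smooth symbol supported in $[-4,4]^4$ that has the same diagonal values. The argument above applies unchanged.

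**Step 4: conclusion.** Integrate $\operatorname{Re}I'$ over $J$. Steps 1–3 give
$$b_\lambda(y)+\kappa\,\mathcal P(y)\le\tfrac12b_\lambda+C\mathcal E,\tag{17}$$
where $\mathcal P(y)$ is $\lambda^{-a}$ times the time integral of the two $F_*$ terms. It satisfies
$$0\le\mathcal P(y)\lesssim Z_{2^{10}\lambda},\qquad\mathcal P(0)\ge2c_*z_\lambda.$$

Suppose $\kappa>0$. Taking the supremum over $y$ in (17) gives $b_\lambda\lesssim\mathcal E$. Taking $y=0$ then gives $z_\lambda\lesssim\mathcal E$.

Suppose instead $a\ge\frac43$. Apply the Gagliardo–Nirenberg inequality
$$\|f\|_3^3\lesssim\|f\|_1^3+\|f\|_1^{5/3}\|f'\|_2^{4/3}$$
to $f=|P_\nu u|^2$, for any $\nu$. We have $\|f\|_1\lesssim c_\nu$ and $\int_J\|f'\|_2^2\,dt\lesssim\nu^2b_\nu\le\nu^2X$. Therefore
$$z_\nu\lesssim c_\nu\big(1+\nu^{4/3-a}X^{2/3}\big)\lesssim c_\nu X^{2/3}.$$
As in (11), $Z_\nu\lesssim c_\nu X^{2/3}$. Then (17) gives $b_\lambda\lesssim\mathcal E+c_\lambda X^{2/3}$.

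In both cases, taking the supremum over all $\lambda$ yields
$$X\lesssim L^\varepsilon+L^{-\varepsilon^2}X\log L+X^{2/3}.$$
Since $X$ is finite, $X\lesssim L^\varepsilon$ for large $L$. ∎

This completes the proofs of Proposition 4 and Theorem 1.

## 7. Proof of Theorem 2

Now $\frac12<a\le1$ and $s>2$. We follow the scheme of [Tz], interpolating deterministic and Wiener chaos bounds as in [ST3]. The normal form removes only the interactions of two opposite high frequencies with two low ones. These are nonresonant for every $a>0$.

Fix $0<\delta<\frac18$ with $\sigma=s-\frac12-\delta>\frac32$. Since $H^\sigma$ is an algebra, (1) is locally well-posed in $H^\sigma$, so $\mu(\mathcal D_t)\to1$ as $t\to0$. For $u_0\in\mathcal D_T\cap H^\sigma$, the product estimate and Gronwall's inequality give $u\in C([0,T];H^\sigma)$ and $u_N\to u$ in that space.

Let $\mathbb B$ be the ball of radius $\rho$ in $H^\sigma$. Constants may depend on $\rho$. On $\mathbb B$ we have $\sum\langle n\rangle|\hat u(n)|\lesssim1$. Let $\gamma_N$ be the law of $\Pi_Nu_0$.

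**The modified energy.** On $\Gamma_4$ put
$$\chi(\xi)=p(|\xi|)\varphi(100\xi_2)\varphi(100\xi_4),\qquad\chi^*(\xi)=\chi(\xi_2,\xi_1,\xi_4,\xi_3).$$
On $\operatorname{supp}\chi$ we have $|\xi_1|,|\xi_3|\ge\frac14$ and $\Omega_a\gtrsim1$. So $r=\kappa\chi\,\Omega_{2s}/\Omega_a$ is real, compactly supported and $a$-Hölder. In this section, set
$$R_\lambda=\lambda^{2s-a}\operatorname{Re}\Lambda_\lambda(r;u),\qquad Q_\lambda=dR_\lambda(u)[-i\kappa\Pi_N\mathcal N(u)],$$
$$Q'_\lambda=\tfrac{i\kappa}2\lambda^{2s}\Lambda_\lambda\big((p(|\xi|)-\chi-\chi^*)\Omega_{2s};u\big).$$
Then (4) holds with $R=\sum R_\lambda$ and $Q=\sum(Q_\lambda+Q'_\lambda)$.

**The terms $Q_\lambda'$.** The symbol of $Q'_\lambda$ is $O(\lambda^{2s-1}\langle\xi_{(3)}\rangle)$, where $\xi_{(3)}$ is the third largest frequency. This is clear if $|\xi_{(3)}|\ge\lambda/100$. Otherwise, either the two largest frequencies have indices of equal parity and the symbol vanishes, or they have opposite parity and the mean value theorem applies. Thus $|Q'_\lambda|\lesssim\lambda^{2\delta}$ on $\mathbb B$.

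The symbol also vanishes when $hk=0$. Orthogonality of Gaussian monomials therefore gives $\|Q'_\lambda\|_{L^2(\gamma_N)}\lesssim\lambda^{-1/2}$. By hypercontractivity, for $q\ge2$,
$$\|\mathbf 1_{\mathbb B}Q'_\lambda\|_{L^q(\gamma_N)}\lesssim\min(\lambda^{2\delta},q^2\lambda^{-1/2}).\tag{18}$$

**The terms $R_\lambda$ and $Q_\lambda$.** Split $u$ into $u_{\rm lo}=\Pi_{\lambda/50}u$ and a high part. The first and third slots of $\Lambda_\lambda(r;\cdot)$ must each contain a high factor. So $|R_\lambda|+|Q_\lambda|\lesssim\lambda^{1-a+2\delta}$ on $\mathbb B$, and terms with at least three high factors are $O(\lambda^{2\delta-a})$.

Condition on $u_{\rm lo}$, which lies in $\mathbb B$ whenever $u$ does. Fix the low frequencies in a term with exactly two high factors. What remains is a sum of $O(\lambda)$ products of two Gaussians, with coefficients $O(\lambda^{-a})$ and with each index determined by the other. Summing over the low frequencies, the conditional standard deviation is $O(\lambda^{1/2-a})$.

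The conditional mean vanishes unless exactly one high factor is conjugated. This occurs only in $Q_\lambda$, where these terms have total mean
$$2\kappa\lambda^{2s-a}\operatorname{Im}\sum_{\substack{\xi\in\Gamma_4\cap\mathbb Z^4\\|\xi_1|,|\xi_3|\le N}}\frac{r(\xi/\lambda)}{w(\xi_3)}\,\widehat{u_{\rm lo}^2}(\xi_2+\xi_4)\,\overline{\hat u_{\rm lo}(\xi_2)\hat u_{\rm lo}(\xi_4)}.$$
Dropping the constraint $|\xi_1|\le N$ affects $O(|\xi_2+\xi_4|)$ values of $\xi_3$, and costs $O(\lambda^{-a})$. Replacing $r(\xi/\lambda)$ by $r(-\xi_3/\lambda,0,\xi_3/\lambda,0)$ costs $O(\lambda^{1-2a})$, by Hölder continuity. The resulting sum is a real multiple of $\int|u_{\rm lo}|^4$, so its imaginary part is zero. Conditional hypercontractivity now gives
$$\big\|\mathbf 1_{\mathbb B}(|R_\lambda|+|Q_\lambda|)\big\|_{L^q(\gamma_N)}\lesssim\min(\lambda^{1-a+2\delta},q\lambda^{1/2-a}).\tag{19}$$

**Conclusion.** Since $a>\frac12$, summing (18) and (19) gives
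$$\big\|\mathbf 1_{\mathbb B}(|R|+|Q|)\big\|_{L^q(\gamma_N)}\lesssim q^\beta$$
for some $\beta<1$, uniformly in $N$. In particular $\int_{\mathbb B}e^{2|R|}\,d\gamma_N\lesssim1$.

Let $O\subset L^2$ be open. Let $A_0\subset\Pi_NL^2$ be the set of data whose trajectory under (3) stays in $\mathbb B$ on $[0,T]$ and ends in $O$. Let $A_t$ be its image at time $t$, and put $f(t)=\int_{A_t}e^{-R}\,d\gamma_N$. By Liouville's theorem, (4) and Hölder's inequality,
$$|f'|\le\int_{A_t}|Q|e^{-R}\,d\gamma_N\lesssim q^\beta f^{1-1/q}.$$
Hence $f(0)^{1/q}\le f(T)^{1/q}+CTq^{\beta-1}$. Applying Cauchy–Schwarz at both endpoints gives
$$\gamma_N(A_0)^2\le C\big(C\gamma_N(O)^{1/(2q)}+CTq^{\beta-1}\big)^q.$$

As in Section 4, let $N\to\infty$ using Fatou's lemma, and shrink $O$ to a closed $\mu$-null set. Then let $q\to\infty$ and $\rho\to\infty$. This gives $(\Phi_T)_*(\mu|_{\mathcal D_T})\ll\mu$, and time reversal gives mutual absolute continuity. ∎
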